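\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,euscript,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ques}[dfn]{Question}
\numberwithin{equation}{section}

\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\rk}{\operatorname{rk}}
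\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scrA}{\EuScript{A}}
\newcommand{\scrB}{\EuScript{B}}
\newcommand{\scrC}{\EuScript{C}}
\newcommand{\scrS}{\EuScript{S}}
\newcommand{\scrT}{\EuScript{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\lbr}{\llbracket}
\newcommand{\rbr}{\rrbracket}

\begin{document}
\title[Composition series on rational surfaces]{Composition series of derived categories of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirano, Kalck and Ouchi proved that the derived category of a smooth projective toric surface has composition series of different lengths if the surface contains a rational curve of self-intersection less than $-1$. We prove the converse, and we extend the resulting criterion to all complex rational surfaces with big anticanonical class.

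The main point is that on a del Pezzo surface every composition series comes from a full exceptional sequence. The proof starts from a general fact: on any smooth projective variety, the terms of a composition series are closed under very general deformation of objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Following Hirano, Kalck and Ouchi \cite{hko}, a \emph{composition series} of a triangulated category $\scrT$ is a chain of thick subcategories
\[
0=\scrS_0\subsetneq\scrS_1\subsetneq\cdots\subsetneq\scrS_n=\scrT
\]
that cannot be refined. A full exceptional sequence $E_1,\dots,E_n$ gives such a chain, with $\scrS_i$ generated by $E_1,\dots,E_i$. These composition series are called \emph{exceptional}. The possible lengths $n$ form the \emph{length spectrum} $\LS(\scrT)$, and $\scrT$ has the \emph{Jordan--Dedekind (JD) property} if this set has exactly one element.

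By the main theorem of \cite{hko}, the JD property fails for $\Db(X)$ when $X$ is a smooth projective toric surface with a rational curve $C$ such that $C^2<-1$. In the positive direction, \cite{hko} uses a theorem of Asai \cite{asai} to show that all composition series are exceptional for acyclic quivers. Together with Pirozhkov's classification \cite{pir}, this gives the JD property for the \emph{proper} admissible subcategories of $\Db(\bP^2)$. The case of $\Db(\bP^2)$ itself is left open there. The authors ask whether the property holds for blow-ups of $\bP^2$ in very general points \cite[Question 1.3]{hko} and, at the end of their paper, for Fano varieties.

The difficulty is that the terms of a composition series need not be admissible. Known results on exceptional objects \cite{ko} and admissible subcategories \cite{pir} of del Pezzo surfaces therefore do not apply to them.

\subsection{Main results}

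We work over $\bC$. Our first theorem turns the main theorem of \cite{hko} into an equivalence, for a larger class of surfaces.

\begin{thm}[Corollary \ref{cor:big}]\label{thm:intro}
Let $X$ be a smooth projective rational surface such that $-K_X$ is big, for instance a toric surface. The following are equivalent.
\begin{itemize}
\item[$(1)$] $\Db(X)$ has the JD property.
\item[$(2)$] Every composition series of $\Db(X)$ is exceptional.
\item[$(3)$] $X$ contains no smooth rational curve $C$ with $C^2<-1$.
\item[$(4)$] $X$ is a del Pezzo surface.
\end{itemize}
\end{thm}

Most of the paper is devoted to the implication $(4)\Rightarrow(2)$.

\begin{thm}[Theorem \ref{thm:dp}]\label{thm:intro dp}
Let $X$ be a del Pezzo surface. Every composition series of $\Db(X)$, or of an admissible subcategory of $\Db(X)$, is exceptional. In particular,
\[
\LS(\Db(X))=\{\rk K_0(X)\}.
\]
\end{thm}

This answers the question on Fano varieties in dimension two, and \cite[Question 1.3]{hko} for at most eight points. We do not settle the case of nine or more points.

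In the opposite direction, the torus action can be replaced by much weaker assumptions.

\begin{thm}[Theorem \ref{thm:negative}]
Let $X$ be a smooth projective rational surface containing a smooth rational curve $C$ with $C^2<-1$, and put $r=\rk K_0(X)$. If $C^2=-2$, or $-K_X$ is big, or $-K_X$ is effective, then $\{r,r+1\}\subseteq\LS(\Db(X))$.
\end{thm}

The proof of Theorem \ref{thm:intro dp} has three parts.
\begin{itemize}
\item[(a)] On any smooth projective variety, the terms of a composition series are closed under very general deformation (Theorem \ref{thm:closed}).
\item[(b)] On a del Pezzo surface, a nonzero thick subcategory with this property contains a semistable sheaf (Theorem \ref{thm:semistable}).
\item[(c)] If it is moreover simple, it is generated by an exceptional sheaf (Theorem \ref{thm:simple}).
\end{itemize}

Part (a) is a triangulated counterpart of Asai's theorem that maximal finite semibricks consist of open bricks \cite{asai}. For admissible subcategories, closure under deformation is due to Kawatani and Okawa \cite{kawo}. Restriction to an anticanonical curve, which enters (b) and (c), is also a main tool in \cite{ko,pir}, and our deformation arguments for sheaves are of the kind used in \cite{dl,hl}. Proposition \ref{prop:cb} is modelled on a theorem of Crawley-Boevey on general representations of quivers \cite{cb}. Its proof borrows the division algebra argument that Derksen and Makam \cite{dm} gave for the regularity lemma of \cite{iqs}.

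\subsection{Notations and conventions}

As in \cite{hko}, $\lbr G_1,\dots,G_n\rbr$ is the thick subcategory generated by the $G_i$, and a nonzero triangulated category is \emph{simple} if it has no nonzero proper thick subcategory. We write $\cH^i$ for cohomology sheaves, and $\tau_{<0}$, $\D^{\le0}$, $\D^{[a,b]}$ refer to the standard t-structure. The symbols $\hom$ and $\ext^i$ denote dimensions. A \emph{filtration of $G$ with factors $(F_1,\dots,F_n)$} is a sequence of triangles $G^{(i-1)}\to G^{(i)}\to F_i$ with $G^{(0)}=0$ and $G^{(n)}=G$. Varieties are irreducible. A property holds at a \emph{very general} point if it holds at all closed points outside a countable union of proper closed subsets.

\section{Deformations of objects}

\subsection{Deformation-closed subcategories}

In this subsection $X$ is any smooth projective variety.

\begin{dfn}
A \emph{deformation} of $G\in\Db(X)$ is a perfect complex $\cG$ on $X\times Z$, where $Z$ is a variety with a closed point $0$, whose derived fibres $G_z$ satisfy $G_0\cong G$. A thick subcategory $\scrS\subseteq\Db(X)$ is \emph{deformation-closed} if it contains the very general member of every deformation of each of its objects.
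\end{dfn}

By semicontinuity, the left and right orthogonals of an object are deformation-closed. Hence so is every admissible subcategory.

\begin{prop}\label{prop:arc}
Let $N,Q\in\Db(X)$ with $Q\notin\lbr N\rbr$, and let $\cG$ be a deformation of an object of $\lbr N\rbr$. Then $Q\notin\lbr N,G_z\rbr$ for very general $z$.
\end{prop}
\begin{proof}
Over any ground field, a perfect complex $Q$ lies outside $\lbr M\rbr$ if and only if there is a quasi-coherent complex $F$ with
\begin{equation}\label{eq:witness}
\RHom(M,F)=0\quad\text{and}\quad\RHom(Q,F)\ne0.
\end{equation}
Indeed, one takes for $F$ the Bousfield localization of $Q$ away from $M$, see \cite{nee}. Both membership in $\lbr M\rbr$ and \eqref{eq:witness} survive base change. So the condition $Q\in\lbr M\rbr$ is insensitive to field extensions.

We may assume $\dim Z>0$. Choose a countable algebraically closed subfield $k_0\subset\bC$ over which all the data are defined. For very general $z$, the object $G_z$ is a base change of the generic fibre of $\cG$ over $k_0(Z)$. Choose a discrete valuation ring of $k_0(Z)$ dominating the local ring at $0$, and write its completion as $R=\kappa[[t]]$ with $\kappa\supseteq k_0$. Put $K=\kappa((t))$. It suffices to show that $Q_K\notin\lbr N_K,\cG_K\rbr$.

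Take $F$ on $X_\kappa$ with $\RHom(N_\kappa,F)=0\neq\RHom(Q_\kappa,F)$, and let $\widehat F$ be the homotopy limit of the complexes $F\otimes_\kappa R/t^n$ on $X_R$. For a perfect complex $M$ on $X_R$ we have
\[
\RHom(M_K,\widehat F_K)=\Bigl(\operatorname{holim}_n\RHom(M,F\otimes_\kappa R/t^n)\Bigr)[t^{-1}].
\]
If the special fibre of $M$ lies in $\lbr N_\kappa\rbr$, then all terms of the limit vanish, by induction on $n$. This applies to $M=N_R$ and to $M=\cG_R$. For $M=Q_R$, the cohomology groups are $\Ext^i(Q_\kappa,F)[[t]][t^{-1}]$, which are not all zero. Thus $\widehat F_K$ satisfies \eqref{eq:witness} for $N_K\oplus\cG_K$ and $Q_K$.
\end{proof}

\begin{thm}\label{thm:closed}
Let $\scrA\subseteq\Db(X)$ be admissible. Every term of a composition series $\scrS_0\subsetneq\cdots\subsetneq\scrS_n$ of $\scrA$ is deformation-closed.
\end{thm}
\begin{proof}
Choose $Q_i\in\scrS_i\setminus\scrS_{i-1}$. Then $\scrS_i=\lbr Q_1,\dots,Q_i\rbr$. We use descending induction, starting from $\scrS_n=\scrA$. Suppose that $\scrS_i$ is deformation-closed, and let $\cG$ deform an object of $\scrS_{i-1}$. For very general $z$, the category $\lbr Q_1,\dots,Q_{i-1},G_z\rbr$ lies between $\scrS_{i-1}$ and $\scrS_i$. It does not contain $Q_i$ by Proposition \ref{prop:arc}, so it equals $\scrS_{i-1}$.
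\end{proof}

\subsection{Deformations on del Pezzo surfaces}

From now until the end of Section \ref{sec:dp}, $X$ is a del Pezzo surface. We put $H=-K_X$ and $\deg F=H\cdot c_1(F)$, and we abbreviate $F\otimes\omega_X^{\otimes m}$ to $F\omega^m$. Stability of torsion-free sheaves refers to the slope $\mu=\deg/\rk$. Stability of pure one-dimensional sheaves refers to the slope $\nu=\chi/\deg$. Zero-dimensional sheaves count as semistable. Tensoring by $\omega$ lowers $\mu$ by $H^2$ and $\nu$ by $1$. We constantly use Serre duality
\[
\Ext^i(F,G)\cong\Ext^{2-i}(G,F\omega)^*.
\]
For instance, $\Ext^2(F,G)=0$ if $F$ and $G$ are semistable of the same positive dimension and the slope of $F$ is at most that of $G$.

Fix a tilting bundle on $X$, which exists by \cite{hp}. Every object $G$ is represented by a bounded complex $(P,d)$ whose terms are sums of summands of this bundle. The finite-dimensional complex $(\End^\bullet(P),\partial)$ computes $\Ext^*(G,G)$. Let $\cV(P)$ be the affine scheme of all differentials on the graded bundle $P$. By the existence of minimal complexes over a local base, every deformation of $G$ is induced near $0$ by a morphism $Z\to\cV(P)$ with $0\mapsto d$. The following estimate is standard.

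\begin{lem}\label{lem:kuranishi}
Let $\fl\subseteq\End^\bullet(P)$ be a subcomplex closed under composition, and let $\fl^i_{\rm cl}$ denote its cocycles. The scheme $Z_\fl=\{\delta\in\fl^1\mid\partial\delta+\delta^2=0\}$ has tangent space $\fl^1_{\rm cl}$ at $0$, and
\[
\dim_0Z_\fl\ge\dim\fl^1_{\rm cl}-\dim H^2(\fl).
\]
\end{lem}
\begin{proof}
The element $\partial\delta+\delta^2$ is killed by $\partial+[\delta,-]$. For $\delta$ near $0$, this operator is injective on a fixed complement of $\fl^2_{\rm cl}$ in $\fl^2$. So near $0$ the set $Z_\fl$ is cut out in $\fl^1$ by $\dim\fl^2_{\rm cl}$ equations.
\end{proof}

In particular, if $\Ext^2(G,G)=0$, then $\cV(P)$ is smooth at $d$. We call the family over a smooth connected neighbourhood of $d$ a \emph{complete deformation} of $G$. Its tangent space at each point $z$ surjects onto $\Ext^1(G_z,G_z)$.

We call a filtration with factors $(F_1,\dots,F_n)$ \emph{flexible} if $\Ext^2(F_j,F_i)=0$ for $i<j$, that is, if $\Hom(F_i,F_j\omega)=0$ for $i<j$.

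\begin{lem}\label{lem:flexible}
Suppose that $G$ has a flexible filtration, and that deformations of its factors over a common base are given. After shrinking the base, there is a deformation of $G$ such that each $G_z$ has a filtration with factors $(F_{1,z},\dots,F_{n,z})$.
\end{lem}
\begin{proof}
By induction we may assume $n=2$. Near $0$, the relative $\RHom$ from the second family to the first is represented by a complex with terms $\Ext^i(F_2,F_1)\otimes\cO_Z$. Its term of degree two vanishes, so the class of $G$ in $\Ext^1(F_2,F_1)$ extends.
\end{proof}

The next lemma removes a quotient of the top cohomology sheaf without deforming the whole object to zero.

\begin{lem}\label{lem:remove}
Let $G\in\D^{\le0}$, and let $A$ be a quotient of $\cH^0(G)$ that is the only quotient with its Hilbert polynomial. Consider triangles $N\to G\to A$ and $N'\to N\to C$, and assume the following.
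\begin{itemize}
\item[$(1)$] $\Hom(N,A)=0$, $\Ext^2(A,G)=0$ and $\Ext^2(C,N)=0$.
\item[$(2)$] The rank $\rho$ of $\Ext^1(C,A)\to\Ext^1(N,A)$ is greater than $\ext^2(C,A)$.
\item[$(3)$] $\Hom(N'[1],C\oplus A)=0$ and $\ch(C)+\ch(A)\ne0$.
\end{itemize}
Then $G$ has a deformation such that, for general $z$, we have $G_z\ne0$ and $\cH^0(G_z)$ has no quotient with the Hilbert polynomial of $A$.
\end{lem}
\begin{proof}
Represent $G$ by $P=P_1\oplus P_2\oplus P_3$ with an upper triangular differential, where $P_1,P_2,P_3$ represent $N',C,A$. Put $\fl=\Hom^\bullet(P/P_1,P)$. The kernel of the surjection $\fl\to\Hom^\bullet(P_2,P_3)$ is an extension of complexes computing $\RHom(A,G)$ and $\RHom(C,N)$. By (1), the map $H^i(\fl)\to\Ext^i(C,A)$ is surjective for $i=1$ and injective for $i=2$. Hence $\fl^1_{\rm cl}\to\Ext^1(N,A)$ has rank $\rho$. By (2) and Lemma \ref{lem:kuranishi},
\[
\dim_0Z_\fl>\dim\fl^1_{\rm cl}-\rho.
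\]

Let $\cG$ be the family over $Z_\fl$. Near $0$ it lies in degrees $\le0$, so $\cH^0$ commutes with base change. Let $\mathcal Q\to Z_\fl$ be the relative Quot scheme of $\cH^0(\cG)$ for the Hilbert polynomial of $A$. Its fibre over $0$ is one point $q$, which is reduced because $\Hom(N,A)=0$. Along a tangent vector of $\mathcal Q$ at $q$, the morphism $G\to A$ deforms. The corresponding class in $\Ext^1(G,G)$ therefore maps to zero in $\Ext^1(N,A)$. Thus $\dim_q\mathcal Q\le\dim\fl^1_{\rm cl}-\rho$. Let $Z$ be a component of $Z_\fl$ through $0$ of maximal dimension. Since $\mathcal Q\to Z_\fl$ is proper, its image misses the general point of $Z$.

For each $z$ there is a triangle $N'\to G_z\to Y_z$, where $Y_z$ is $P/P_1$ with the deformed differential. By (3), for $z$ near $0$ we have $Y_z\ne0$ and $\Hom(N'[1],Y_z)=0$. So $Y_z\not\cong N'[1]$, and hence $G_z\ne0$.
\end{proof}

Fix a countable algebraically closed field $k_0\subset\bC$ over which $X$ and the summands of the tilting bundle are defined. Two objects are \emph{conjugate} if they differ by an element of $\operatorname{Aut}(\bC/k_0)$. Conjugation preserves Chern characters and stability, and it is compatible with cohomology sheaves and supports.

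\begin{lem}\label{lem:generic}
Let $\scrS$ be deformation-closed with $\scrS\cap\D^{[a,0]}\ne0$. There is a nonzero $G\in\scrS\cap\D^{[a,0]}$ such that the very general member of every deformation of $G$ is zero or conjugate to $G$.
\end{lem}
\begin{proof}
Choose $P$ such that some point of $\cV(P)$ represents a nonzero object of $\scrS\cap\D^{[a,0]}$. Among these points choose $d$ whose $k_0$-Zariski closure $W$ has maximal dimension, and put $G=(P,d)$. Consider a deformation $Z\to\cV(P)$ of $G$. For very general $z$ we have $G_z\in\scrS\cap\D^{[a,0]}$, and the $k_0$-closure of $d_z$ contains the image of $Z$, hence contains $W$. If $G_z\ne0$, this closure equals $W$ by maximality. Then $d$ and $d_z$ are both $k_0$-generic points of $W$, so they are conjugate.
\end{proof}

The general member of $|H|$ is an elliptic curve. On such a curve we regard torsion sheaves as semistable and skyscraper sheaves as stable.

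\begin{lem}\label{lem:restriction}
Let $E\in|H|$ be smooth, and let $\Sigma$ be a finite set of stable sheaves on $E$. Let $F$ be a sheaf with $\End(F)=\bC$ and $\Ext^2(F,F)=0$. Assume that $F$ is torsion-free, or pure of dimension one with $E\not\subset\Supp F$. Then, for the general member $F_z$ of a complete deformation, $F_z|_E$ is semistable. If one of its stable factors lies in $\Sigma$, then $F_z|_E$ is stable.
\end{lem}
\begin{proof}
The assumptions on $F$ are open, so we rename $F_z$ as $F$. The derived restriction of $F$ is the sheaf $\overline F=F|_E$, and there is an exact sequence
\[
\Ext^1(F,F)\to\Ext^1_E(\overline F,\overline F)\to\Ext^2(F,F\omega)\cong\bC.
\]
As $H^1(\cO_X)=0$, the image of the first map consists of traceless classes. It is therefore exactly the hyperplane of traceless classes. By Serre duality on $E$, an endomorphism $\theta$ of $\overline F$ is a scalar as soon as $\tr(\eta|_E\circ\theta)=0$ for all $\eta\in\Ext^1(F,F)$.

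Suppose that $\overline F$ is not semistable, and let $F'\subset\overline F$ be the first step of its Harder--Narasimhan filtration. Since $z$ is general, $F'$ extends to a flat family of subsheaves. So every $\eta|_E$ maps to zero in $\Ext^1(F',\overline F/F')$. By Riemann--Roch there is a nonzero map $\overline F/F'\to F'$. It gives a nonzero nilpotent $\theta$ with $\tr(\eta|_E\circ\theta)=0$ for all $\eta$, a contradiction.

Now let $J\in\Sigma$ be a stable factor of $\overline F$. Distinct stable sheaves of equal slope on $E$ have no extensions, so there are an injection $g\colon J\to\overline F$ and a surjection $p\colon\overline F\to J$. The function $\hom(J,F_z|_E)$ is constant near a general $z$. Hence $g$ deforms in all directions, that is, $\eta|_E\circ g=0$ for all $\eta$. So $gp$ is a nonzero scalar and $\overline F\cong J$.
\end{proof}

\begin{cor}\label{cor:moving}
Let $A$ be a stable one-dimensional sheaf that is not a line bundle on a $(-1)$-curve, and let $\Gamma\subset X$ be an integral curve. Then $\Gamma\not\subset\Supp A_z$ for the general member of a complete deformation. In particular, $c_1(A)$ is nef.
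\end{cor}
\begin{proof}
Suppose that $\Gamma\subset\Supp A_z$ for general $z$. Apply Lemma \ref{lem:restriction} to a general $E$ and $\Sigma=\{\cO_q\}$, where $q\in E\cap\Gamma$. We get $\deg A=1$. So $H\cdot\Gamma=1$, and $A_z$ is a torsion-free sheaf of rank one on $\Gamma$. Adjunction and the Hodge index theorem give $\Gamma^2=\pm1$. The case $\Gamma^2=-1$ is excluded by assumption. If $\Gamma^2=1$, then $\Gamma$ has arithmetic genus one, so its compactified Jacobian is a curve. But the moduli space of stable sheaves has dimension $\ext^1(A,A)=2$ at $A$, a contradiction.
\end{proof}

\subsection{Extensions by general deformations}

Let $\scrB$ be a noetherian heart of a bounded t-structure on $\Db(X)$, with aisle $\D^{\le0}_\scrB$. Let $\scrC$ be a class of objects that is closed under extensions and open in families, such that
\[
B\in\scrB\quad\text{and}\quad B\omega[1]\in\scrB\qquad\text{for all }B\in\scrC.
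\]
Then $\Ext^i(B,\scrB)=0$ for $i\ne0,1$. So $\Ext^1(B,-)$ is right exact on $\scrB$, and $\Ext^1(B,N)=\Ext^1(B,\cH^0_\scrB(N))$ for $N\in\D^{\le0}_\scrB$.

Fix a nonzero $A\in\scrC$. We say that $N\in\D^{\le0}_\scrB$ is \emph{$A$-positive} if $\chi(A,J)\ge0$ for every quotient $J$ of $\cH^0_\scrB(N)$ in $\scrB$.

\begin{prop}\label{prop:cb}
Let $N\in\D^{\le0}_\scrB$.
\begin{itemize}
\item[$(1)$] If $\Ext^1(B,N)=0$ for some $B\in\scrC$ with $\ch(B)\in\bQ_{>0}\ch(A)$, then $N$ is $A$-positive.
\item[$(2)$] If $N$ is not $A$-positive, there is a triangle $I\to N\to C$ with $I\in\D^{\le0}_\scrB$, $C\in\scrB$ and $\chi(A,C)<0$, such that $\Hom(F,C)=0$ for all $A$-positive $F$.
\item[$(3)$] If $N$ is $A$-positive, then for some $n\ge1$ the object $A^{\oplus n}$ has a deformation whose general member $B$ satisfies $\Ext^1(B,N)=0$.
\end{itemize}
\end{prop}
\begin{proof}
Put $M=\cH^0_\scrB(N)$. Part (1) follows from right exactness. For (2), choose a maximal subobject of $M$ whose quotient $C$ satisfies $\chi(A,C)<0$. Then every nonzero subobject $J$ of $C$ has $\chi(A,J)<0$, and the claim follows.

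For (3), represent $A$ by $(P,d)$. The locus of objects of $\scrC$ in $\cV(P^{\oplus n})$ is open and smooth. Let $Z_n$ be its connected component containing $A^{\oplus n}$. Scaling the extension class shows that an extension of members of $Z_n$ and $Z_{n'}$ belongs to $Z_{n+n'}$. Let $e_n$ be the general, hence minimal, value of $\ext^1(B,M)$ on $Z_n$.

We first show that $n$ divides $e_n$. Choose a basis $a_1,\dots,a_s$ of the cocycles in $\End^1(P)$. Since $\Ext^2(A,A)=0$, there is a linear map $h\colon\End^2(P)\to\End^1(P)$ such that $\partial h$ is a projection onto the cocycles. The recursion
\[
\delta=\sum_ia_i\otimes x_i-h(\delta^2)
\]
determines a power series $\delta$ without constant term in noncommuting variables $x_i$, with coefficients in $\End^1(P)$. As in the proof of Lemma \ref{lem:kuranishi}, it satisfies $\partial\delta+\delta^2=0$. Substituting $n\times n$ matrices for the $x_i$ parametrizes the formal completion of $Z_n$ at $A^{\oplus n}$, because the resulting map is an isomorphism on tangent spaces. Hence $e_n$ can be computed at the point $x_i=tX_i$ over $L((t))$, where the $X_i$ are generic $n\times n$ matrices and $L$ is the field generated over $\bC$ by their entries.

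By Amitsur's theorem (see \cite[Section 2]{dm}), the $X_i$ lie in a division ring $\Delta\subset\mathrm{Mat}_n(L)$. At our point, the differentials of the complex computing $\Ext^*(B,M)$ are block matrices with blocks in the division ring $\Delta((t))$. Gaussian elimination over this ring shows that their ranks are divisible by $n$. So are the dimensions of the terms, and therefore $n\mid e_n$.

It follows that $\epsilon=\min_ne_n/n$ exists. Call $B\in Z_n$ \emph{optimal} if $\ext^1(B,M)=\epsilon n$. By the long exact sequence, extensions of optimal objects are optimal, and the associated connecting maps vanish. Thus
\begin{equation}\label{eq:optimal}
f\circ\eta=0\quad\text{for optimal }B,\ f\in\Hom(B,M),\ \eta\in\Ext^1(B,B).
\end{equation}
Since $\scrB$ is noetherian, there is a morphism $f\colon B\to M$ with $B$ optimal whose image $I$ is maximal among such images. Let $g\colon B\to M/I$ be any morphism. The induced class in $\Ext^1(B,I)$ lifts to $\Ext^1(B,B)$. So some self-extension of $B$ maps onto the preimage of $g(B)$ in $M$, and maximality forces $g=0$. As $\chi(B,M/I)\ge0$, we obtain $\Ext^1(B,M/I)=0$. Both maps in
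\[
\Ext^1(B,B)\to\Ext^1(B,I)\to\Ext^1(B,M)
\]
are now surjective, while their composite is zero by \eqref{eq:optimal}. Hence $\epsilon=0$.
\end{proof}

The hearts we need come from Bridgeland stability; see \cite{ab} and \cite[Section 6]{ms}. For $b\in\bQ$, let $\Coh^b$ be the tilt of $\Coh X$ at the slope $bH^2$. It consists of the $F\in\D^{[-1,0]}$ such that $\cH^{-1}(F)$ is torsion-free with Harder--Narasimhan slopes $\le bH^2$, and $\cH^0(F)$ modulo torsion has slopes $>bH^2$. Put $\ch^b=e^{-bH}\ch$. For $\alpha\in\bQ_{>0}$, the central charge
\[
\zeta=-\ch_2^b+\tfrac12\alpha^2H^2\rk+\sqrt{-1}\,H\cdot\ch_1^b
\]
defines a stability condition with heart $\Coh^b$. Its slicing $\cP$ has the following properties.
\begin{itemize}
\item The hearts $\Coh^b=\cP(0,1]$ and $\cP(\frac12,\frac32]$ are noetherian, because $\zeta$ takes values in $\bQ[\sqrt{-1}]$ \cite[Proposition 5.0.1]{ap}.
\item Membership in $\cP(\phi)$ is open in families (\cite{toda}, \cite[Section 6.6]{ms}).
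\item A semistable object $W$ of rank $r$ satisfies the Bogomolov inequality, which reads
\begin{equation}\label{eq:bog}
(\alpha H^2r)^2\le(\operatorname{Im}\zeta(W))^2+2H^2r\operatorname{Re}\zeta(W).
\end{equation}
\end{itemize}

For a nef class $\Gamma$, put $\mu_\Gamma=\Gamma\cdot c_1/\rk$. The slopes $\mu_\Gamma$ of the nonzero torsion-free quotients of a fixed sheaf are bounded below and have bounded denominators. So a sheaf of positive rank has a torsion-free quotient $W$ with minimal $\mu_\Gamma$. Every nonzero subsheaf of such a $W$ has slope at most $\mu_\Gamma(W)$. If $A$ is a one-dimensional sheaf with $c_1(A)=\Gamma$, then
\begin{equation}\label{eq:rr}
\chi(W,A)=\rk(W)\chi(A)-\Gamma\cdot c_1(W)
\end{equation}
for every sheaf $W$.

\begin{cor}\label{cor:torsion cb}
Let $A$ be a semistable one-dimensional sheaf such that $\Gamma=c_1(A)$ is nef. Let $V$ be a sheaf with $\chi(W,A)\le0$ for all torsion-free quotients $W$ of $V$. Then some $A^{\oplus n}$, $n\geq 1$, has a deformation whose general member $B$ satisfies $\Ext^2(B,V)=0$.
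\end{cor}
\begin{proof}
Take $b=\nu(A)-1$. Then $\zeta(A)$ and $\zeta(A\omega)$ are positive multiples of $-\frac12+\sqrt{-1}$ and $\frac12+\sqrt{-1}$, respectively.

For $\alpha\gg0$, both $A$ and $A\omega$ are $\zeta$-semistable. Indeed, a maximal destabilizing subobject $W$ is a sheaf. It has positive rank, since otherwise it would be a destabilizing subsheaf. Moreover $\operatorname{Im}\zeta(W)\le\deg A$ and $\operatorname{Re}\zeta(W)\le\frac12\deg A$, so \eqref{eq:bog} bounds $\alpha$.

Similarly, $V[1]\in\cP(>\frac12)$ for $\alpha\gg0$. Using the torsion pair defining $\Coh^b$, it suffices to check this when $V[1]\in\Coh^b$. A semistable quotient $W$ of $V[1]$ has negative rank and bounded $\operatorname{Im}\zeta(W)$. If $\operatorname{Re}\zeta(W)\ge0$, then \eqref{eq:bog} again bounds $\alpha$.

Fix a large $\alpha$ and put $\scrB=\cP(\frac12,\frac32]$. Let $\scrC$ consist of the objects $B$ such that $B$ and $B\omega$ are $\zeta$-semistable with the phases of $A$ and $A\omega$. By Proposition \ref{prop:cb}\,(3), it suffices to show that $V[1]$ is $A$-positive.

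Suppose not, and take $I\to V[1]\to C$ as in Proposition \ref{prop:cb}\,(2). We have $\D^{\le-2}\subset\D^{\le0}_\scrB\subset\D^{\le0}$. The second inclusion gives $C\in\D^{\le-1}$. Objects of $\D^{\le-2}$ are $A$-positive by Proposition \ref{prop:cb}\,(1), so they have no nonzero maps to $C$. Hence $C=F[1]$ for a sheaf $F$. There is a triangle $V\to F\to I$, and
\[
\chi(F,A\omega)=-\chi(A,C)>0.
\]
By \eqref{eq:rr}, the torsion of $F$ contributes nonpositively to this number. So $F$ has positive rank, and a torsion-free quotient $F'$ with minimal $\mu_\Gamma$ satisfies $\mu_\Gamma(F')<\chi(A\omega)$. Since $\Ext^2(F',A\omega)=0$, there is a nonzero map $F\to F'\to A\omega$. It does not factor through $I$, because $\Hom(I,A\omega)=0$. Therefore the image $W$ of $V\to F'$ is nonzero. It satisfies $\mu_\Gamma(W)\le\mu_\Gamma(F')<\chi(A)$, so $\chi(W,A)>0$, a contradiction.
\end{proof}

\section{Surfaces with the JD property}\label{sec:dp}

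\subsection{Existence of semistable sheaves}

\begin{thm}\label{thm:semistable}
Let $X$ be a del Pezzo surface. Every nonzero deformation-closed thick subcategory $\scrS\subseteq\Db(X)$ contains a nonzero semistable sheaf.
\end{thm}
\begin{proof}
Suppose that it does not. Let $a\le0$ be maximal with $\scrS\cap\D^{[a,0]}\ne0$, and take $G$ as in Lemma \ref{lem:generic}. Put
\[
U=\cH^0(G)\ne0,\qquad V=\cH^{-1}(G).
\]
For every sheaf $F$ we have
\[
\Ext^1(F,\tau_{<0}G)=\Ext^2(F,V),\qquad\Ext^2(F,\tau_{<0}G)=0.
\]
By the first equality, a direct summand $F$ of $U$ with $\Ext^2(F,V)=0$ is a direct summand of $G$. By the second and Lemma \ref{lem:flexible}, every deformation of $U$ extends to a deformation of $G$ that keeps $\tau_{<0}G$ fixed. The same holds for $G^{\oplus n}$. In particular, the very general member of any deformation of $U$ is conjugate to $U$.

\medskip\noindent
\emph{Step 1: $U$ is a torsion sheaf.}

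Assume that $\rk U>0$. Filter $U$ by its torsion subsheaf $U_{\rm t}$, followed by stable torsion-free sheaves of nonincreasing slopes. This filtration is flexible. Deform the stable factors as in Lemma \ref{lem:restriction}. Since the result is conjugate to $U$, there is a smooth $E\in|H|$, not contained in $\Supp U_{\rm t}$, on which all Harder--Narasimhan factors of $U/U_{\rm t}$ restrict to semistable bundles.

Let $A$ be the last of these factors, and form the triangle $N\to G\to A$. Then $\Hom(N,A)=0$ and $\Ext^2(A,G)=\Ext^2(A,N)=0$. Moreover, $A$ is the only quotient of $U$ with its Hilbert polynomial. We apply Proposition \ref{prop:cb} with $\scrB=\Coh^b$, where $\mu(A\omega)<bH^2<\mu(A)$, and with $\scrC$ the class of semistable torsion-free sheaves of slope $\mu(A)$. Note that $N\omega^{-m}\in\D^{\le0}_\scrB$ for all $m\ge0$.

The object $N$ is not $A$-positive. Otherwise Proposition \ref{prop:cb}\,(3) and Lemma \ref{lem:flexible} would deform $G^{\oplus n}$ to $N^{\oplus n}\oplus B$ with $B$ semistable, and $B$ would lie in $\scrS$.

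On the other hand, $N\omega^{-m}$ is $A$-positive for $m\gg0$. To see this, let $r=\rk A$ and let $l$ be the length of $A^{\vee\vee}/A$. Since $H^2(\cO_X)=0$, Serre's construction gives a vector bundle $M$ that is an extension of the ideal sheaf of $2l$ distinct points by $\cO_X$. Then
\[
B=A^{\vee\vee}\otimes\bigl(M\oplus\cO_X^{\oplus2r-2}\bigr)
\]
is a vector bundle in $\scrC$ with $\ch(B)=2r\ch(A)$. Serre vanishing gives $\Ext^1(B,N\omega^{-m})=0$ for $m\gg0$, and Proposition \ref{prop:cb}\,(1) applies.

Hence there is $m\ge0$ such that $N\omega^{-m-1}$ is $A$-positive and $N\omega^{-m}$ is not. Take $I\to N\omega^{-m}\to C_0$ as in Proposition \ref{prop:cb}\,(2), and put $N'=I\omega^m$ and $C=C_0\omega^m$. We check the remaining assumptions of Lemma \ref{lem:remove}. First,
\[
\Ext^2(C,N)=\Hom(N\omega^{-m-1},C_0)^*=0.
\]
Assumption (3) holds because $C_0$ and $A\omega^{-m}$ lie in $\scrB$ and $\operatorname{Im}\zeta(A\omega^{-m})>0$.

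For assumption (2), consider the maps
\[
\Ext^1(C,A\omega^{m+1})\to\Ext^1(N,A\omega^{m+1})\to\Ext^1(N,A),
\]
the second of which is induced by the equation of $(m+1)E$. The first is injective since $\Hom(I,A\omega)=0$. The second is injective since $\Hom(N,A\omega^i|_E)=0$ for $i\ge0$, by the choice of $E$ and comparison of slopes. The composite factors through $\Ext^1(C,A)$. So
\[
\rho\ge\ext^1(C_0,A\omega)=\ext^1(A,C_0)>\hom(A,C_0).
\]
For $i\ge1$, semistability of $A|_E$ gives $\Ext^1(A,A\omega^{-i}|_E)=0$. Thus $A\omega^{-i}|_E$ is $A$-positive and has no nonzero map to $C_0$. These sheaves filter the cokernel of $A\to A\omega^{-m-1}$, whence
\[
\hom(A,C_0)\ge\hom(A\omega^{-m-1},C_0)=\ext^2(C,A).
\]
Now Lemma \ref{lem:remove} deforms $G$ to a nonzero object that is not conjugate to $G$. This contradicts the choice of $G$.

\medskip\noindent
\emph{Step 2: $U$ is a direct sum of sheaves with pairwise disjoint supports, each of which is
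\begin{itemize}
\item[\rm(i)] stable of dimension one with nef first Chern class, or
\item[\rm(ii)] filtered by line bundles of nonincreasing degrees on one $(-1)$-curve, or
\item[\rm(iii)] zero-dimensional.
\end{itemize}}

There is a flexible filtration of $U$ with factors $(U_0,A_1,\dots,A_n)$, where $U_0$ has finite length and the $A_i$ are stable of dimension one with nonincreasing slopes. Any sheaf of finite length on $X$ deforms to a sum of skyscraper sheaves at general distinct points, since the variety of pairs of commuting matrices is irreducible \cite{mt}. Deform the factors using this fact and Corollary \ref{cor:moving}, and recall that the result is conjugate to $U$. We may thus assume that $\Supp U_0$ is disjoint from all $\Supp A_i$, and that two of the $A_i$ share a component of their supports only if both are line bundles on the same $(-1)$-curve.

It remains to exclude that $\Supp A_i\cap\Supp A_j$ is finite and nonempty for some $i<j$. Take such a pair with $j-i$ minimal. Then the supports of all $A_l$ with $i<l<j$ are disjoint from those of $A_i$ and $A_j$. So the subquotient of $U$ with factors $(A_i,\dots,A_j)$ has a direct summand $Y$ with factors $(A_i,A_j)$. It satisfies $\Ext^2(Y,Y)=0$.

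Write $\Gamma_l=c_1(A_l)$. The stack of coherent sheaves has dimension $-\chi(Y,Y)=(\Gamma_i+\Gamma_j)^2$ at $Y$. Consider extensions of two stable sheaves with the Chern characters of $A_i$ and $A_j$, in which the slope of the subsheaf is at least that of the quotient. These filtered sheaves are unobstructed, and they form a stack of dimension $\Gamma_i^2+\Gamma_i\Gamma_j+\Gamma_j^2$; cf.\ \cite{dl}. As $\Gamma_i\Gamma_j>0$, the general member $Y_z$ of a complete deformation is not such an extension.

Extend this deformation to $U$ by Lemma \ref{lem:flexible}. The Harder--Narasimhan slopes of $Y_z$ lie in $[\nu(A_j),\nu(A_i)]$. So the stable factors of $U_z/U_0$ are those of $Y_z$ together with the $A_l$ for $l\ne i,j$. Their list of Chern characters differs from the list for $U/U_0$, although $U_z$ is conjugate to $U$. This contradiction proves Step 2.

\medskip\noindent
\emph{Step 3: Let $A\subseteq U$ be a stable one-dimensional subsheaf with $\Hom(A,(U/A)\omega)=0$. Then $V$ has no quotient $W$ such that}
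\[
\Hom(V,W\omega)=0,\qquad\hom(W,A)>\ext^1(W,A),\qquad\ch(W)\ne\ch(A).
\]

Suppose that $W$ exists. The object $G$ has a flexible filtration with factors $(G^+,U/A)$, where $G^+$ has factors $(\tau_{<0}G,A)$. Apply Lemma \ref{lem:remove} to $G^+$ with $N=\tau_{<0}G$ and $C=W[1]$. Here $\Ext^2(A,G^+)=\Hom(A,A\omega)^*$ and $\Ext^2(C,N)=\Hom(V,W\omega)^*$ vanish. The map in assumption (2) is the injection $\Hom(W,A)\to\Hom(V,A)$, and $\ext^2(C,A)=\ext^1(W,A)$. Assumption (3) holds because $N'\in\D^{\le-1}$.

We obtain nonzero objects $G_z^+\in\D^{\le0}$ such that $\cH^0(G_z^+)$ and $A$ have different Hilbert polynomials. By Lemma \ref{lem:flexible}, $G$ deforms to objects with factors $(G_z^+,U/A)$. These are nonzero and not conjugate to $G$, a contradiction.

\medskip\noindent
\emph{Step 4: $U$ has no summand of type \textup{(i)}.}

Let $A$ be such a summand, and put $\Gamma=c_1(A)$. Suppose that some torsion-free quotient $W$ of $V$ has $\chi(W,A)>0$. By \eqref{eq:rr}, we may take $W$ with minimal $\mu_\Gamma$. Then $\Hom(V,W\omega)=0$ since $H\cdot\Gamma>0$. Also $\Ext^2(W,A)=0$, so $W$ contradicts Step 3. Hence Corollary \ref{cor:torsion cb} applies. It deforms the summand $A^{\oplus n}$ of $U^{\oplus n}$ to a semistable sheaf $B$ with $\Ext^2(B,V)=0$. This $B$ splits off from the corresponding deformation of $G^{\oplus n}$. So $B\in\scrS$, a contradiction.

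\medskip\noindent
\emph{Step 5: $U$ has no summand of type \textup{(ii)}.}

Let $U_e$ be such a summand, supported on the $(-1)$-curve $e$. Let $A=\cO_e(i)$ be its first factor and $\cO_e(j)$ its last, so that $j\le i$.

We claim that $\Ext^2(A,V)=\Hom(V,\cO_e(i-1))^*$ vanishes. Otherwise take the least $l$ for which $V$ has a nonzero map to $W=\cO_e(l)$. This map is surjective, $l<i$, and $\Hom(V,W\omega)=0$. Moreover $\chi(W,A)=1$ and $\Ext^2(W,A)=0$. This contradicts Step 3, which proves the claim. In particular, the inclusion $A\subseteq U$ lifts to a map $\iota\colon A\to G$.

If $j=i$, then $U_e$ is a sum of copies of $A$, and so $A\in\scrS$, which is impossible. Hence $j<i$. Let $f$ be the composite of $G\to U\to\cO_e(j)$ with an injection $\cO_e(j)\to A$. The cokernel $T$ of this injection is nonzero and of finite length. Put
\[
F=\Cone(f),\qquad G'=\Cone(\iota f)\in\scrS.
\]
Then $\cH^0(F)=T$ and $\cH^{-1}(F)\subseteq U$. The natural map $F\to G'$ identifies $T$ with a subsheaf of $\cH^0(G')$ with quotient $U/A$. Thus $G'$ has a filtration with factors $(G'',U/A)$, where $G''$ is the push-out of the extension $\tau_{<0}F\to F\to T$ along $\tau_{<0}F\to\tau_{<0}G'$. This filtration is flexible, because $U/A$ has no nonzero subsheaf of finite length supported on $e$.

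Deform $T$ to a sheaf $T_z$ with support disjoint from $\Supp U$. By Lemma \ref{lem:flexible}, $F$ deforms to an object with factors $(\tau_{<0}F,T_z)$. This object splits, since $\Ext^2(T_z,\cH^{-1}(F))=0$. Pushing out, we see that $G''$ deforms to $\tau_{<0}G'\oplus T_z$. So $G'$ deforms to an object with factors $(\tau_{<0}G'\oplus T_z,\,U/A)$. As $\Ext^1(U/A,T_z)=0$, the sheaf $T_z$ is a direct summand of it. Hence $T_z\in\scrS$, a contradiction.

\medskip\noindent
\emph{Step 6: $U$ is not zero-dimensional.}

Suppose that it is. If $V$ is torsion, we can move $U$ off $\Supp V$, and then it splits off from the deformed object. So $\rk V>0$. Let $W$ be the last Harder--Narasimhan factor of $V^{\oplus2}$ modulo torsion. Then $\rk W\ge2$. The object $G^{\oplus2}$ has a filtration with factors $(N',Y)$, where $N'\in\D^{\le-1}$ and $Y$ has factors $(W[1],U^{\oplus2})$. It is flexible, because $\Hom(\cH^{-1}(N'),W\omega)=0$.

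Deform $U^{\oplus2}$, and then the extension class of $Y$. We obtain an object of $\scrS\cap\D^{[a,0]}$ with a flexible filtration $(N',Y)$, in which $Y$ now has factors $(W[1],T)$ and
\begin{itemize}
\item $T=\bigoplus_i\cO_{q_i}$ for distinct points $q_i$ at which $W$ is locally free;
\item all components $\xi_i\in\Ext^2(\cO_{q_i},W)\cong W|_{q_i}$ of the extension class $\xi$ are nonzero.
\end{itemize}
A map $Y\to Y\omega$ vanishes on $\cH^{-1}$ by semistability, and then on $\cH^0$ because $\xi_i\ne0$. Since $\Ext^1(T,W\omega)=0$, the map is zero. Thus $\Ext^2(Y,Y)=0$.

As $\rk W\ge2$, there is a surjection $\eta\colon W\to T$ that kills all $\xi_i$. We have $\eta\circ\xi=0$ and $\Ext^2(W,W)=0$, so $\eta$ is induced by a class in $\Ext^1(Y,Y)$. Let $\mathcal Y$ be a deformation with this tangent vector over a smooth curve with local parameter $t$, and put $\cU=\cH^0(\mathcal Y)$. The exact sequence
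\[
W\xrightarrow{\ \eta\ }T\xrightarrow{\ t\ }\cU/t^2\cU
\]
shows that $t\cU=t^2\cU$. By Nakayama's lemma, $\cH^0(Y_z)=0$ for general $z$. So $Y_z$ is a nonzero sheaf placed in degree $-1$. Lemma \ref{lem:flexible} now gives a nonzero object of $\scrS\cap\D^{[a,-1]}$, contradicting the maximality of $a$.

\medskip
Steps 1, 2 and 4--6 leave no possibility for $U$, and the theorem follows.
\end{proof}

\subsection{Simple subcategories and composition series}

\begin{thm}\label{thm:simple}
Let $X$ be a del Pezzo surface. Every simple deformation-closed thick subcategory $\scrS\subseteq\Db(X)$ is generated by an exceptional sheaf.
\end{thm}
\begin{proof}
By Theorem \ref{thm:semistable}, $\scrS$ contains a nonzero semistable sheaf $B$. Every nonzero object generates $\scrS$, so all nonzero objects have the same support. Since points can be moved, $B$ has positive dimension.

Choose a smooth $E\in|H|$, not contained in $\Supp B$ if $B$ is torsion. Any filtration by semistable sheaves of equal slope is flexible. After deforming the stable factors of $B$ by Lemma \ref{lem:restriction}, we may therefore assume that $B|_E$ is semistable. Let $\Sigma$ be the set of stable factors of $B|_E$. Since $\scrS=\lbr B\rbr$, the restriction of any object of $\scrS$ to $E$ has semistable cohomology sheaves with stable factors in $\Sigma$.

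\smallskip
\emph{Claim.} Let $B'\in\scrS$ be filtered by semistable sheaves with the dimension and slope of $B$. If a factor $Y$ satisfies $\End(Y)=\bC$, then $\rk Y$ and $\deg Y$ are coprime.

\smallskip
Indeed, extend a complete deformation of $Y$ to $B'$. For very general $z$ we have $B'_z\in\scrS$, and $Y_z|_E$ is a factor in a filtration of $B'_z|_E$ by sheaves of equal slope. So its stable factors lie in $\Sigma$, and it is stable by Lemma \ref{lem:restriction}. Stable sheaves on an elliptic curve have coprime rank and degree. This proves the claim.

In particular, all stable factors $F$ of $B$ have the same primitive vector $(\rk F,\deg F)=(r,d)$. Since $c_1(F)^2\equiv d\pmod2$, the integer
\[
1-\ext^1(F,F)=\chi(F,F)=r^2+(r-1)c_1(F)^2-2rc_2(F)
\]
is odd. Suppose that $F$ is not exceptional. Then $\chi(F,F)<0$, and $F$ deforms to a stable sheaf $F'\not\cong F$. We have $\Hom(F,F')=\Hom(F',F)=0$ and $\Ext^1(F',F)\ne0$. We can deform $F^{\oplus2}$ to $F\oplus F'$, and then to a nonsplit extension $Y$, for which $\End(Y)=\bC$. Extending both deformations to $B^{\oplus2}$ contradicts the claim. So all stable factors of $B$ are exceptional.

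A nonzero map between two of these factors is an isomorphism. This is clear if $r=0$. If $r>0$, the map is injective with cokernel of finite length, and this length is zero because both sheaves satisfy $\chi(F,F)=1$. Hence the factors are the simple objects of their extension closure, which is an abelian length category containing $B$. If $B$ were not semisimple there, it would have a nonsplit subquotient $Y$ of length two. The two factors of $Y$ would be distinct, being rigid, so $\End(Y)=\bC$. This again contradicts the claim.

Thus $B$ is a direct sum of exceptional sheaves. Any one of them generates $\scrS$.
\end{proof}

\begin{thm}\label{thm:dp}
Let $X$ be a del Pezzo surface, and let $\scrA\subseteq\Db(X)$ be admissible. Every composition series of $\scrA$ is exceptional. In particular, $\LS(\Db(X))=\{\rk K_0(X)\}$.
\end{thm}
\begin{proof}
Let $\scrS_0\subsetneq\cdots\subsetneq\scrS_n$ be a composition series of $\scrA$. Assume inductively that $\scrS_{i-1}$ is generated by an exceptional sequence $E_1,\dots,E_{i-1}$. Then it is admissible, and
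\[
\scrS_i\cap{}^\perp\scrS_{i-1}\cong\scrS_i/\scrS_{i-1}
\]
is simple. This subcategory is deformation-closed by Theorem \ref{thm:closed} and semicontinuity. By Theorem \ref{thm:simple}, it is generated by an exceptional sheaf $E_i$. So $E_1,\dots,E_i$ is a full exceptional sequence of $\scrS_i$. For the last assertion, recall that $\Db(X)$ has a full exceptional sequence \cite{orl}, and that every such sequence has length $\rk K_0(X)$.
\end{proof}

\begin{rem}
The ampleness of $-K_X$ cannot be weakened to nef and big in Theorem \ref{thm:simple}. On the Hirzebruch surface $\mathbb F_2$, the proof of \cite[Proposition 4.4]{hko} yields a composition series whose first term is generated by a $2$-sphere-like object. This term is simple, and it is deformation-closed by Theorem \ref{thm:closed}.
\end{rem}

\section{Surfaces without the JD property}

In this section $X$ is a smooth projective rational surface. The source of long composition series is the same as in \cite{hko}. If $C\subset X$ is a smooth rational curve with $C^2<-1$, then $\cO_X,\cO_X(C)$ is an exceptional pair, and
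\begin{equation}\label{eq:hko}
\{2,3\}\subseteq\LS\bigl(\lbr\cO_X,\cO_X(C)\rbr\bigr)
\end{equation}
by \cite[Lemma 4.3 and Proposition 4.4]{hko}. For toric surfaces, the pair is completed there to a full exceptional sequence by means of the fan. We use the minimal model program instead.

\begin{prop}\label{prop:extend}
Let $C\subset X$ be a smooth rational curve with $C^2=-m<0$. Assume that $m=1$, or that $K_X+(1-\frac2m)C$ is not pseudo-effective. Then $\Db(X)$ has a full exceptional sequence beginning with $\cO_X,\cO_X(C)$.
\end{prop}
\begin{proof}
If $\pi\colon X\to X'$ contracts a $(-1)$-curve $e$, then by \cite{orl}
\begin{equation}\label{eq:blowup}
\Db(X)=\langle\pi^*\Db(X'),\cO_e\rangle=\langle\cO_e(-1),\pi^*\Db(X')\rangle.
\end{equation}
Moreover $\langle\cO_e(-1),\cO_X\rangle=\langle\cO_X,\cO_X(e)\rangle$. By the first decomposition, every rational surface has a full exceptional sequence beginning with its structure sheaf. The second one then settles the case $m=1$.

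Let $m\ge2$ and $a=1-\frac2m$. We use induction on the Picard number. If it is two, then $X=\mathbb F_m$, and we take the standard toric sequence
\[
\cO_X,\ \cO_X(C),\ \cO_X(C+F),\ \cO_X(2C+(m+1)F),
\]
where $F$ is a fibre.

Otherwise, contract $C$ to a cyclic quotient singularity of a projective surface $\overline X$. The pull-back of $K_{\overline X}$ is $K_X+aC$, so $K_{\overline X}$ is not nef. Hence $\overline X$ has a $K_{\overline X}$-negative extremal contraction \cite[Theorem 3.7]{km}. If its target were a curve, then $X$ would be a $\bP^1$-fibration of Picard number three with $C$ in a fibre. This is impossible, since the only singular fibre would consist of two $(-1)$-curves. So the contraction is birational. The strict transform $e\subset X$ of the contracted curve satisfies
\[
K_X\cdot e+a(e\cdot C)<0,\qquad e^2+(e\cdot C)^2/m<0.
\]
Thus $e$ is a $(-1)$-curve, $a(e\cdot C)<1$ and $(e\cdot C)^2<m$. If $e\cdot C\ge2$, the last two inequalities give $m<4$ and $m>4$. Therefore $e\cdot C\le1$.

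Let $\pi\colon X\to X'$ contract $e$. Then $C'=\pi(C)$ is smooth, and $m'=-C'^2=m-e\cdot C\ge1$. If $m'\ge2$, put $a'=1-\frac2{m'}$. The formula
\[
K_X+aC=\pi^*(K_{X'}+a'C')+\bigl(1-a'(e\cdot C)\bigr)e+(a-a')C
\]
shows that $K_{X'}+a'C'$ is not pseudo-effective. In all cases, induction gives a full exceptional sequence on $X'$ beginning with $\cO_{X'},\cO_{X'}(C')$.

If $e\cdot C=0$, we conclude by the first decomposition in \eqref{eq:blowup}. If $e\cdot C=1$, the second one gives a full exceptional sequence beginning with $\cO_X,\cO_X(e),\cO_X(C+e)$. Mutate $\cO_X$ to the end of this sequence, and tensor by $\cO_X(-e)$.
\end{proof}

\begin{thm}\label{thm:negative}
Let $C\subset X$ be a smooth rational curve with $C^2=-m<-1$, and put $r=\rk K_0(X)$. If $K_X+(1-\frac2m)C$ is not pseudo-effective, then
\[
\{r,r+1\}\subseteq\LS(\Db(X)).
\]
The assumption holds if $m=2$, if $-K_X$ is big, and if $-K_X$ is effective.
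\end{thm}
\begin{proof}
Take a composition series of length two or three from \eqref{eq:hko}. Continue it with the remaining $r-2$ objects of the sequence in Proposition \ref{prop:extend}. This proves the first assertion.

For the second, put $a=1-\frac2m$. If $m=2$, then $a=0$, and $K_X$ is not pseudo-effective. If $-K_X$ is big and $K_X+aC$ were pseudo-effective, then $aC$ would be big, which is impossible since $C^2<0$. Finally, let $m>2$ and $D\in|-K_X|$. Then $D\cdot C<0$, so $D\ge C$. Hence $-(K_X+aC)$ is represented by the nonzero effective divisor $D-aC$, and $K_X+aC$ is not pseudo-effective.
\end{proof}

\begin{cor}\label{cor:big}
If $-K_X$ is big, then the four conditions of Theorem \ref{thm:intro} are equivalent.
\end{cor}
\begin{proof}
The implication $(4)\Rightarrow(2)$ is Theorem \ref{thm:dp}, $(2)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(3)$ is Theorem \ref{thm:negative}.

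Assume (3), and let $C$ be an integral curve with $K_X\cdot C\ge0$. Since $-K_X$ is big, $C$ is not nef, so $C^2<0$. If $p_a(C)>0$, then $K_X+C$ is effective by Riemann--Roch. Then $C=(K_X+C)-K_X$ is big, which is absurd. So $C$ is a smooth rational curve with $C^2=-2-K_X\cdot C\le-2$, contrary to (3). Thus $-K_X$ is positive on all curves. Being nef and big, it has positive square, and it is ample by Nakai's criterion.
\end{proof}

Our proof of Theorem \ref{thm:semistable} uses Serre vanishing for $-K_X$, and so it does not reach the blow-up of $\bP^2$ in nine very general points. For ten general points there is a phantom subcategory \cite{krah}, and the JD property would force it to have infinite length \cite{hko}. Theorem \ref{thm:negative} suggests the following intermediate problem, which includes the case of nine points.

\begin{ques}
Let $X$ be a rational surface with $|-K_X|\ne\emptyset$ and without smooth rational curves of self-intersection less than $-1$. Is every composition series of $\Db(X)$ exceptional?
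\end{ques}

\end{document}
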